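# π+X Production in Transversely Polarized p↑+p Collisions: the Collins Function of a Quark–Antiquark Bound State at Order α_s³

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Collins asymmetry of pions in $p^\uparrow+p$ collisions requires a phase in the fragmentation amplitude. We calculate this phase for a flavor-nonsinglet pseudoscalar meson in the bound-state approach of Braaten, Cheung, Fleming and Yuan, including every one-loop QCD cut. The Collins function starts at order $\alpha_s^3$. We obtain it in closed form for any momentum fraction, transverse momentum, quark mass ratio and number of colors. For $B_c$ it is the leading term of nonrelativistic QCD. For $\pi^\pm$ it is a constituent-quark result whose analyzing power depends only on $\alpha_s$ and the quark mass.

## 1 Introduction

We derive the Collins fragmentation function [1] of a pseudoscalar quark–antiquark bound state and apply it to $\pi^\pm$ production in $p^\uparrow+p$ collisions. Kisslinger, Liu and McGaughey [2] proposed obtaining this function with the method of Braaten, Cheung, Fleming and Yuan (BCFY) [3], and estimated $d\sigma/dy$ at 200 GeV. Their polarized function is proportional to $z(1-z)^2(6+18z+15z^2)$, which is the spin-averaged BCFY function at mass ratio $r=1$. At that order, $\alpha_s^2$, the Collins function vanishes. The present work gives its first nonzero term.

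The pion Collins function has been calculated with effective quark–meson vertices dressed by pion or gluon loops [4,5,6], and in cascade and string models [7,8]. The gluon-loop calculations [5,6] are the closest to ours. There the meson has a local vertex or a form factor, and gluons do not couple to its constituents. In the BCFY approach the unpolarized collinear function is known at next-to-leading order [9]. For heavy mesons, Ref. [10] showed that the Collins effect can survive the heavy-quark limit, where it is a nonperturbative matrix element.

To our knowledge the Collins function has not been calculated with only QCD vertices and with gluons coupled to both constituents. The result is given in Eqs. (9) and (29)–(33).

## 2 Sivers and Collins Functions

### 2.1 Sivers Function

The Sivers function [11] correlates the proton spin with the transverse momentum of an incoming parton. It does not affect the azimuthal distribution of a hadron around a jet axis [12], which is the observable considered here.

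### 2.2 Collins Fragmentation Function

A quark with direction $\mathbf e$ and transverse polarization $\mathbf s$ produces a hadron of mass $M_h$ with the density [13]

$$D_{h/q^\uparrow}=D_1(z,P_T^2)+H_1^\perp(z,P_T^2)\,\frac{(\mathbf e\times\mathbf P_T)\cdot\mathbf s}{zM_h}.\tag{1}$$

The analyzing power is $a_C=P_TH_1^\perp/(zM_hD_1)$.

We use one published result about $H_1^\perp$: the poles of the Wilson-line propagators do not contribute to it, so it is process independent [12,14]. Its phase therefore comes from cuts through quark and gluon propagators.

## 3 Differential Cross Sections and Fragmentation Functions

### 3.1 The $p^\uparrow+p\to\text{jet}(\pi)+X$ cross section

We adopt the leading-order factorized form of Ref. [12],

$$\frac{d\sigma^\uparrow}{dz\,d^2P_T}=\sum_i d\sigma_i\,D_{\pi/i^\uparrow}(z,\mathbf P_T,\mathbf s_i).\tag{2}$$

Here $d\sigma_i$ is the cross section for a jet of flavor $i$. The polarization $\mathbf s_i$ is determined by the transversity distribution and the partonic spin transfer.

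At lowest order in the BCFY approach, $\pi^+$ comes only from $u$ and $\bar d$, and $\pi^-$ only from $d$ and $\bar u$. All four have the same fragmentation functions. If $\bar{\mathbf s}$ is the polarization averaged over the two contributing flavors, then

$$d\sigma^\uparrow=d\sigma_{\rm unpol}\Big[1+a_C\,\frac{(\mathbf e\times\mathbf P_T)\cdot\bar{\mathbf s}}{P_T}\Big].\tag{3}$$

The spin term vanishes on integration over the azimuth of $\mathbf P_T$. Thus the rapidity distribution considered in Ref. [2] cannot determine $H_1^\perp$.

### 3.2 The fragmentation amplitude

Consider $Q^*(k)\to(Q\bar q)+q$ with different flavors $Q$ and $q$. We use units $m_q=1$ and write $m=m_Q$, $M=m+1$ and $r=1/M$. The momenta of $Q$, $\bar q$ and $q$ are $mv$, $v$ and $v'$. The Wilson line has lightlike direction $n$, with $n\cdot v=1$. We write $l^+=n\cdot l$ and $\hat l=\gamma\cdot l$.

With $w=v\cdot v'$, $y=n\cdot v'$ and $\kappa=P_T/z$, the kinematics are

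$$y=\frac{M(1-z)}{z},\qquad w=\frac{1+y^2+\kappa^2}{2y}.\tag{4}$$

We use the abbreviations

$$\begin{gathered}W=w+1,\quad \mu=w-1,\quad \omega=\sqrt{W\mu},\quad \lambda=w+\omega,\quad \eta=\ln\lambda,\\ Y=1+y,\quad j=1/Y,\quad c=r+j,\quad d=c+r/2,\quad U=dW/\mu,\quad t=2r+2Wc.\end{gathered}\tag{5}$$

Then $k=Mv+v'$ satisfies $k^2-m^2=2MW$, and the momentum $q=v+v'$ satisfies $q^2=2W$. The color factors are $C_F=(N^2-1)/2N$ and $C_1=-1/2N$.

The spin-singlet projector is $\gamma_5\Pi$ with $\Pi=1+\hat v$. Put $\bar\chi=\bar u(v')\gamma_5$, so that $\bar\chi\hat v'=-\bar\chi$. Put also $K=\hat k+m$. Emission of a gluon $l$ from the virtual quark or the Wilson line is described by

$$\Gamma^\alpha(l)=\frac{\gamma^\alpha K}{2MW}-\frac{n^\alpha}{l^+}.\tag{6}$$

Up to the factor $4\pi\alpha_sC_FR(0)\sqrt{M/16\pi N}$, where $R(0)$ is the radial wave function at the origin, the tree amplitude is

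$$\frac{\bar\chi\gamma_\alpha\Pi\,\Gamma^\alpha(q)\,\hat n}{2W}=\frac{\bar\chi(\Pi-t)\hat n}{2W^2}.\tag{7}$$

At any order the amplitude for this final state has the form $\bar\chi(a+b\hat v)\hat n/2W^2$.

In the meson rest frame, the spinor of the polarized quark obeys $\hat nu=\sqrt{2k^+}\,(\varphi,-\sigma_3\varphi)$. The Dirac string then reduces to $\varphi'^\dagger\boldsymbol\sigma\cdot\mathbf V\varphi$, with $\mathbf V=[W(a-b)\mathbf e+(a+b)\mathbf v']/\sqrt W$ and $\mathbf v'_T=-\mathbf P_T/z$. Summing over the spin $\varphi'$ of the final quark gives

$$\frac2y\big(|ya-b|^2+\kappa^2|b|^2\big)-4\,{\rm Im}(ab^*)\,\frac{(\mathbf e\times\mathbf P_T)\cdot\mathbf s}{z}.\tag{8}$$

At tree level $a=1-t$ and $b=1$, so there is no Collins effect. At one loop we write ${\rm Im}(ab^*)=\alpha_s\Delta$. The number density is the squared amplitude divided by $64\pi^3z(1-z)(k^+)^2$. Restoring $m_q$,

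$$\boxed{\begin{aligned}D_1&=\frac{\alpha_s^2C_F^2|R(0)|^2}{64\pi^2Nm_q^5}\,\frac{(y-yt-1)^2+\kappa^2}{(1-z)\,y\,W^4},\\ H_1^\perp&=-\frac{\alpha_s^3C_F^2|R(0)|^2}{32\pi^2Nm_q^5}\,\frac{\Delta}{r(1-z)W^4},\\ a_C&=-\frac{2\alpha_s\,y\,\kappa\,\Delta}{(y-yt-1)^2+\kappa^2}.\end{aligned}}\tag{9}$$

At $r=1$ and $N=3$, integrating $D_1$ over $\mathbf P_T$ gives

$$\frac{2\alpha_s^2|R(0)|^2}{81\pi m_q^3}\,z(1-z)^2(6+18z+15z^2).$$

This is the function of Ref. [2], including its normalization.

### 3.3 The one-loop cuts

Real emission at order $\alpha_s^3$ has no phase. The real parts of the loops do not change ${\rm Im}(ab^*)$ at this order. Hence $\Delta$ is the absorptive part of $a+b\hat v$, divided by $\alpha_s$ and evaluated at $\Pi=t$. We denote this substitution by $\simeq$. It removes every multiple of the tree amplitude, including vacuum polarization and the forward Coulomb divergences.

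A two-particle intermediate state scatters either into all three final partons or into two of them. The possible processes are:

- $Qg\to Q\bar qq$;
- $gg\to q\bar q$, $Q\bar Q\to q\bar q$ and $q\bar q\to q\bar q$, with $Q$ as spectator;
- $Qq\to Qq$, with $\bar q$ as spectator;
- $Q\bar q\to Q\bar q$ at threshold, whose Coulomb phase belongs to the bound-state wave function.

Pairs of other flavors contribute only to vacuum polarization.

Let $l$ be the momentum of the gluon in $\Gamma(l)$, and put $x=v\cdot l$ and $x'=v'\cdot l$. The two-body phase space is $dx\,d\phi/16\pi^2\omega$, where $\phi$ is the azimuth around the $(v,v')$ plane. Unitarity gives for each cut

$$\Delta_{\rm cut}=\frac{W}{2m\omega}\int dx\,I,\qquad I\simeq mW\langle X\rangle .\tag{10}$$

Here $X$ is the Feynman-gauge integrand without the two cut denominators and without one factor $C_F$. The brackets denote the average over $\phi$. All Dirac strings below stand between $\bar\chi$ and $\hat n$.

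Three rules reduce the integrands. First, $K=M\Pi-2$ and $\hat vK=M\Pi+2w$ on $\bar\chi$. So for $f$ linear in $\hat v$,

$$\frac{fK}{2MW}\simeq\{f\}\equiv j\,f|_{\hat v=1}+r\,f|_{\hat v=2}.\tag{11}$$

Second, with $S=(x+x')/W$ and $D=(x'-x)/\mu$,

$$\langle\hat l\rangle=\tfrac12(S+D)\Pi-S,\qquad \langle\hat v\hat l\rangle=\tfrac12(S-D)\Pi+2x-S.\tag{12}$$

Third, $l^+$ is linear in $\cos\phi$. Put $\delta=yx-x'$ and $\mathcal R=(\delta^2+\kappa^2l^2)^{1/2}$. Expand $l$ in $v$, $v'$ and $n$, whose Gram determinant is $\kappa^2=(\lambda-y)(y-1/\lambda)$, and use $\hat n^2=0$. This gives

$$\Big\langle\frac1{l^+}\Big\rangle=\frac\omega{\mathcal R},\qquad \Big\langle\frac{\hat l}{l^+}\Big\rangle=\sum_{\xi=\lambda,1/\lambda}\frac12\Big(1-\frac{\epsilon_\xi\delta}{\mathcal R}\Big)Z_\xi,\qquad Z_\xi=\frac{\hat v'-\xi\hat v}{y-\xi}.\tag{13}$$

Here $\epsilon_\lambda=1$ and $\epsilon_{1/\lambda}=-1$, and we write $\omega_\xi=\epsilon_\xi\omega$. The Dirac equation for $\bar\chi$ implies

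$$f(\hat v)Z_\xi\simeq f(-1/\xi)\,O,\qquad O=\frac{1-\xi+\xi t}{\xi-y}.\tag{14}$$

For $l^2=0$ only one term of the sum survives. It is $\xi=\lambda$ when $x'/x>y$, and $\xi=1/\lambda$ otherwise. In that case $\langle\delta/l^+\rangle=-\omega_\xi$.

### 3.4 The $Qg$ cut

Here $l^2=0$ and $Mx+x'=MW$. The gluon can be absorbed on the initial $Q$, the final $Q$, the $\bar q$, the $q$, or the exchanged gluon. With $F^\alpha=\gamma^\alpha\hat l$, the five numerators, in this order, are

$$\begin{gathered}N_1=N_2+N_5,\qquad N_2=4m(2-\hat v)v^\alpha-2F^\alpha\hat v,\qquad N_3=-4(2-\hat v)v^\alpha-2\hat vF^\alpha,\\ N_4=4(2-\hat v)v'^\alpha-2F^\alpha(2-\hat v),\qquad N_5=N_4-N_3.\end{gathered}\tag{15}$$

The linear relations are the kinematic Jacobi identities [15]. The color factors are $C_F,C_1,C_1,C_F$ and $C_F-C_1$. The exchanged gluon has virtuality $2W$ or $-2mrx'$. Therefore $X=\mathcal T^\alpha(K-\hat l)\Gamma_\alpha(l)$, with

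$$4mW\mathcal T=C_F\Big[\frac{mrN_1}{W}+\frac{MWN_4}{x'^2}-\frac{MN_5}{x'}\Big]+C_1\Big[\frac{N_3-N_2}{x}+\frac{MN_4}{x'}\Big].\tag{16}$$

We need the following identities. The second and fourth hold also for $l^2\ne0$.

$$\begin{aligned}F^\alpha(K-\hat l)\gamma_\alpha&=4MW-2m\hat l,\\ F^\alpha\hat v(K-\hat l)\gamma_\alpha&=4mx-2(M-2x-\hat v)\hat l-2l^2\hat v,\\ \hat n\hat l(K-\hat l)&=2[\,l^+K-(M+y)\hat l\,],\\ \hat n\hat l\hat v(K-\hat l)&=2[\,l^+(M\Pi+2w-2x)+2\delta+l^2-(M+y\hat v)\hat l\,].\end{aligned}\tag{17}$$

For the first term of $\Gamma$, define $h_i=-\frac14\{\langle N_i^\alpha(K-\hat l)\gamma_\alpha\rangle\}$. Equations (11), (12) and (17) give

$$\begin{aligned}h_2&=2j[m(W-m)+x]+r[m(1+4W-3m)+2(1-m)x+(x-m)S]+2(m-1+x)dD,\\ h_3&=2j[m(1+W)+(1-m)x]+r[3m-1+4mW+(4-2m)x+\tfrac12(1-m)S]+(m-3)dD,\\ h_4&=2j[m-W+3x']+r[m-1-2W+6x'+\tfrac12(1-m-2x)S]+(5-m-2x)dD,\end{aligned}\tag{18}$$

together with $h_5=h_4-h_3$ and $h_1=h_2+h_5$.

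For the Wilson-line term we use the conserved combinations $\mathcal N=-N_3/2x-N_4/2x'$ and $\mathcal G=-(mN_3+N_2)/2x$. In terms of these,

$$\mathcal T=\frac{C_Fx}{2W^2}\Big[\Big(1-\frac{MW}{mx'}\Big)\mathcal N-r\mathcal G\Big]-\frac{C_1}{2mW}(M\mathcal N-\mathcal G).$$

Equations (13), (14) and (17) give

$$\begin{gathered}\Big\langle\frac{\mathcal N^+(K-\hat l)}{2l^+}\Big\rangle\simeq\frac{e_1}{x}+\frac{e_2}{x'}-2r,\qquad \Big\langle\frac{\mathcal G^+(K-\hat l)}{2l^+}\Big\rangle\simeq\frac{Me_1-e_2+2MWc}{x}-2,\\ e_1=2j\omega_\xi+mt+1+\xi+(m/\xi-1)O,\qquad e_2=M[2c(1+\xi)-O].\end{gathered}\tag{19}$$

Adding the two parts,

$$\begin{aligned}I_{Qg}={}&C_F\Big[2(mc+r)-\frac{mrh_1}{W}+\frac{M(h_5+e_1-e_2-2rW)}{x'}+\frac{MW(e_2-h_4)}{x'^2}\Big]\\ &+C_1\Big[\frac{e_2-2MWc+h_2-h_3}{x}+\frac{M(e_2-h_4)}{x'}\Big].\end{aligned}\tag{20}$$

### 3.5 The $gg$ and $q\bar q$ cuts

Let the gluons have momenta $l$ and $l_1=q-l$, with $l_1$ next to the outgoing $Q$ in color order. Then $x+x'=W$. The $gg\to q\bar q$ amplitude is the abelian amplitude

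$$\mathcal Q^{\alpha\beta}\Pi=\Big[\frac{(\gamma^\alpha\hat l_1-2v'^\alpha)\gamma^\beta}{2x}+\frac{\gamma^\beta(2v^\alpha-\hat l_1\gamma^\alpha)}{2x'}\Big]\Pi$$

multiplied by a color weight [15]. After the color sum this weight is $(C_1x'+C_Fx)/W$. Since $\mathcal Q$ is conserved in each index, no ghost term is needed. Thus

$$X=\frac{C_1x'+C_Fx}{W}\,\mathcal Q^{\alpha\beta}\Pi\Big[\frac{1}{x'}\Big(v_\alpha+\frac{\gamma_\alpha\hat l_1}{2m}\Big)\Gamma_\beta(l)+\frac{n_\alpha n_\beta}{Yl^+}-\frac{V_{\alpha\beta\nu}\Gamma^\nu(q)}{2W}\Big],\tag{21}$$

where $V_{\alpha\beta\nu}=g_{\alpha\beta}(l_1-l)_\nu+2l_\alpha g_{\beta\nu}-2l_{1\beta}g_{\alpha\nu}$.

Contracting the index $\alpha$ in the first term gives $(\mathcal V^\beta+\mathcal W^\beta/m)/x'$, with

$$\mathcal V^\beta=\Big[\frac{(\hat v\hat l_1-2w)\gamma^\beta}{2x}+\frac{\gamma^\beta(2-\hat l_1)}{2x'}\Big]\Pi,\qquad \mathcal W^\beta=\frac{l_1^\beta\hat l_1}{x}+\gamma^\beta\Big[1+\frac\Pi2\Big(\frac1{x'}-\frac{\hat v'}x\Big)\Big]\hat l_1 .$$

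The three rules give

$$\begin{aligned}\{\langle\mathcal V^\beta\gamma_\beta\rangle\}&=\frac{d\mu D^2}{xx'}+\frac{2j+3r/2}{x}+\frac{2j+r/2}{x'}-4j-2r,\\ \{\langle\mathcal W^\beta\gamma_\beta\rangle\}&=2d(1+D)-\frac{d\mu D^2+rW/2}{xx'},\\ \langle\mathcal V^+/l^+\rangle&\simeq\frac{t\omega_\xi}{xx'}+\frac{t-O}{x'}+\frac{O}{\xi x},\\ \langle\mathcal W^+/l^+\rangle&\simeq\frac{(t-2)\omega_\xi-WO}{xx'}+\frac{t/\mu+2+1/\xi}{x}+\frac{t-2}{x'}-2-\frac t\mu,\\ \langle\mathcal Q^{++}\Pi/l^+\rangle&=\frac2W\Big[\frac{1+\xi}{x'}-\frac{1+1/\xi}{x}\Big].\end{aligned}\tag{22}$$

The first two terms of Eq. (21) therefore contribute

$$I_{gg}=(C_1x'+C_Fx)\Big[\frac{f_1}{xx'}+\frac{f_2}{x'^2}+\frac{f_0}{x'}+\frac{4d}{\mu}+\frac{2mj}{W}\Big(\frac{1+\xi}{x'}-\frac{1+1/\xi}{x}\Big)\Big],\tag{23}$$

where

$$\begin{aligned}f_1&=(m-3)U+2mj+\tfrac12(3m+1)r-2Mc\,\omega_\xi+(1-m/\xi)O-2-1/\xi,\\ f_2&=(m-1)(U+r/2)+2mj-e_2,\\ f_0&=2(1-m)U-2mj+2+(m-1)r.\end{aligned}$$

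The last term of Eq. (21) is a correction to the $g^*\to q\bar q$ vertex. Between $\bar\chi$ and $\Pi$ one has $\mathcal Q^\alpha{}_\alpha=(W-\mu D\hat l_1)/xx'$, and

$$\langle\mathcal Q^{\alpha\beta}V_{\alpha\beta\nu}\rangle=-\frac{3D(W-\mu D^2)}{2xx'}(v'-v)_\nu+(\text{multiples of }\gamma_\nu\text{ and }q_\nu).$$

The omitted terms do not contribute to $\Delta$, and $(v'-v)_\nu\Pi\Gamma^\nu(q)\simeq2jt-4d$.

The $q\bar q$ cut has the same magnetic structure. Its coefficient is the QED form factor with color factor $C_1$, namely ${\rm Im}F_2=\alpha_sC_1/2\omega$. Changing variable to $\zeta=\mu D/\omega$, the sum of the two vertex terms is

$$\begin{gathered}\Delta_V=(2jt-4d)\Big[\frac{C_1W}{4\omega}-\frac{3N}{16}J\Big],\\ J=\int_{-1}^1\frac{\zeta^2(1-\zeta^2)\,d\zeta}{1-\mu\zeta^2/W}=\frac{2W}{3\mu}+\frac{2W}{\mu^2}\Big(2-\frac{W\eta}{\omega}\Big).\end{gathered}\tag{24}$$

### 3.6 The $Qq$ cut

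Let $p=l-q$ be the exchanged momentum and put $\tau=-v\cdot p$. Then $v'\cdot p=m\tau$, $p^2=-2m\tau$, $x=W-\tau$ and $l^2=2x$. The range is $0\le\tau\le2m\omega^2/(M^2+2m\mu)$.

The integrand is $X=-C_1\mathcal K^\beta\Gamma_\beta(l)/4m\tau x$, where

$$\begin{aligned}\mathcal K^\beta&=(2v'_\alpha+\gamma_\alpha\hat p)\gamma^\beta\Pi(2mv^\alpha-\gamma^\alpha\hat p)\\ &=(4mw+2m\hat v\hat p)\gamma^\beta\Pi-2\gamma^\beta\Pi\hat v'\hat p-4p^\beta\hat p-4m\tau\hat v\gamma^\beta .\end{aligned}$$

Its two contractions are

$$\begin{aligned}\tfrac14\mathcal K^\beta\gamma_\beta&=2mw(2-\hat v)+(2m-1)\hat v\hat p+m\hat p-2\tau,\\ \tfrac14\mathcal K^+&=-(2-\hat v)K+[2+(m+y)\hat v]\hat l-l^+(\hat l+2W).\end{aligned}$$

Hence

$$I_{Qq}=-\frac{C_1W}{\tau x}\Big[g_0+g_1\tau+\frac{2MWj\omega}{\mathcal R}+\frac12\sum_\xi\Big(\frac{m+y}{\xi}-2\Big)O\Big(1-\frac{\epsilon_\xi\delta}{\mathcal R}\Big)\Big],\tag{25}$$

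with $\delta=(y-1)W-(y+m)\tau$ and

$$g_0=2mwj+t+2w,\qquad Wg_1=\tfrac12(m-1)^2r-2mWc-M(m-3)U.$$

At $\tau=0$ we have $\mathcal R=\omega Y$ and the bracket vanishes, so the integral converges. Partial fractions reduce it to

$$\begin{gathered}\int\frac{d\tau}{x}=L_s,\qquad MW\!\int\frac{d\tau}{x\mathcal R}=E_\lambda-E_{1/\lambda},\qquad \int\frac{d\tau}{\tau}\Big(\frac{\omega Y}{\mathcal R}-1\Big)=L_s-E_\lambda-E_{1/\lambda},\\ L_s=\ln(1+2m\mu r^2),\qquad E_\xi=\ln\frac{M+y+m\xi}{MY}.\end{gathered}\tag{26}$$

### 3.7 The $Q\bar Q$ cut

This is the cut in $q^2$ through the vertex correction on the $Q$ line. It is open for $W>2m^2$, and so it is always open for the pion. Put $\beta_Q=\sqrt{1-2m^2/W}$. Then $l^2=2mx$, $S=M$ and $\delta=Yx-MW$, and $x$ lies between $m+(W\mp\omega\beta_Q)/2$.

After a term proportional to $l^\alpha$ is dropped by current conservation, $X=C_1N_2^\alpha(K-\hat l)\Gamma_\alpha(l)/4mWx$. Equation (17) gives

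$$\begin{aligned}I_{Q\bar Q}=\frac{C_1}{x}\Big[&-h_2+2mx(2r+j)+Mt+2w-2x+\frac{2(1+mj)\omega\delta}{\mathcal R}\\ &+\frac12\sum_\xi\Big(m-1+\frac{m+y}\xi\Big)O\Big(1-\frac{\epsilon_\xi\delta}{\mathcal R}\Big)\Big].\end{aligned}\tag{27}$$

The integrals $Y\!\int dx/\mathcal R$, $MW\!\int dx/x\mathcal R$ and $\int dx/x$ are, respectively,

$$\Lambda_1=\ln\frac{2m+Y+Y\beta_Q}{2m+Y-Y\beta_Q},\quad \Lambda_2=\ln\frac{W+mY+W\beta_Q}{W+mY-W\beta_Q},\quad \Lambda_3=\ln\frac{2m+W+\omega\beta_Q}{2m+W-\omega\beta_Q}.\tag{28}$$

### 3.8 The Collins function

It remains to integrate Eqs. (20) and (23). Define

$$\begin{gathered}A_\xi=\ln\frac{M+\xi}{M+y},\qquad B_\xi=\ln\frac{1+\xi}{Y},\qquad L=A_\lambda-A_{1/\lambda},\qquad \rho=\frac{MW}{m^2+2MW},\\ G_\xi=(1+1/\xi)(1+2mj+mO),\qquad [\![f]\!]=\frac{f(\lambda)-f(1/\lambda)}{\omega}.\end{gathered}$$

In both cuts $x'/x$ runs from $1/\lambda$ to $\lambda$. We split the range at $x'/x=y$. For the $Qg$ cut, the part between $y$ and $\xi$ gives $\epsilon_\xi$ times

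$$\int\frac{dx}x=A_\xi,\qquad M\!\int\frac{dx}{x'}=\ln\frac\xi y-A_\xi,\qquad MW\!\int\frac{dx}{x'^2}=\frac1y-\frac1\xi .$$

For the $gg$ cut, replace $M$ by 1 and $A_\xi$ by $B_\xi$.

The polynomial parts are linear in $x$ and independent of $\xi$. The full $Qg$ range has length $2\omega\rho$ and midpoint $\rho(M+w)$. The full $gg$ range has length $\omega$ and midpoint $W/2$. The double-pole terms and the dependence on $\ln y$ cancel between the two cuts.

Collecting all cuts, we obtain

$$\boxed{\Delta=\frac{W}{2m}\Big[C_F\Delta_F+C_1\big(\Delta_g+\Delta_{Qq}+\theta(W-2m^2)\,\Delta_{Q\bar Q}\big)\Big]+\Delta_V,}\tag{29}$$

with $\Delta_V$ from Eq. (24) and

$$\begin{aligned}\Delta_F={}&[\![G(B-A)]\!]+\big[(2-4m)U+2W(1+mj+2c)\big]\frac{L-\eta}{\omega}\\ &-mr\big[(m+3)U+4Wc-\tfrac12(m-1)r\big]\frac{2\eta-L}{\omega}+2m(U+j)+(3m+1)r\\ &+\rho\big[2m(2r-m)U+2m^2(m-1)rj+3m(m-2)r-2r^2\big]-4mr(1+mc)\rho^2,\end{aligned}\tag{30}$$

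$$\begin{aligned}\Delta_g={}&-[\![GB]\!]+2(MWc-U)\frac\eta\omega+\big[m(m+3)U-2m^2j-2MWc+mr-\tfrac72m\big]\frac L\omega\\ &+2(2-m)U+2mj+5-2r-\rho\big[2(m+2)U+2mj+5-3r\big],\end{aligned}\tag{31}$$

$$\Delta_{Qq}=-\frac1\omega\Big(Wg_1L_s+\sum_\xi\big[(m/\xi-1)O+2j(mw+\omega_\xi)+1+\xi\big]E_\xi\Big),\tag{32}$$

$$\begin{aligned}\Delta_{Q\bar Q}={}&\beta_Q\big[2(m-1)U-2mj-(3m+2)r\big]+\frac1{2\omega}\sum_\xi G_\xi\big[\Lambda_3-\epsilon_\xi(\Lambda_1-\Lambda_2)\big]\\ &+\big[2mr-2mWc+2m^2(2r+j)-2(m^2-1)U\big]\frac{\Lambda_3}{\omega}.\end{aligned}\tag{33}$$

The result passes four analytic checks.

1. **Massless limit.** Three separate cuts have poles at $m=0$. In this limit $\Delta_F$ and $\Delta_{Qq}$ vanish, while
$$\Delta_g\to-[\![GB]\!]+2U(1-\eta/\omega)+2$$
and $\Delta_{Q\bar Q}$ tends to the negative of this. So the poles cancel in both color structures.

2. **Spurious singularities.** The pole of $O$ at $y=\xi$, that is at $P_T=0$, always multiplies a vanishing logarithm. The $1/\mu$ poles cancel at threshold.

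3. **Shared triple cuts.** Cuts of the same diagram must have matching residues. Indeed $f_2=(h_4-e_2)|_{x'=0}$. The coefficient of $E_\xi$ in Eq. (32), plus $Wg_1$, equals $e_1-h_3|_{x=0}$. The same $G_\xi$ arises from the $Qg$, $gg$ and $Q\bar Q$ cuts.

4. **Chromomagnetic moment.** The nonabelian term of Eq. (24) corresponds to ${\rm Im}F_2=-3N\alpha_sJ/8W$. Continued to $W\to0$, this tends to $-N\alpha_s/4$, as required by the known infrared logarithm of the chromomagnetic moment [16].

### 3.9 Pions and heavy mesons

For $\pi^\pm$ we set $m=1$ and $N=3$. Substituting $\lambda=3$ in the closed form gives the following values.

| $y$ | $z$ | $P_T/m_q$ | $\Delta$ | $a_C/\alpha_s$ |
|---|---|---|---|---|
| 2 | 1/2 | 0.65 | −7.67 | 0.40 |
| 1 | 2/3 | 0.77 | −10.36 | 0.58 |
| 1/2 | 4/5 | 0.52 | −13.31 | 0.50 |

In the second row, $(\Delta_F,\Delta_g,\Delta_{Qq},\Delta_{Q\bar Q},\Delta_V)=(-6.528,\,-1.816,\,-4.482,\,-0.808,\,-0.336)$. The positive sign of $a_C$ agrees with that of the favored Collins function in fits with positive $u$-quark transversity [17].

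At large $P_T$ and fixed $z$, the terms growing like $\eta$ are $-4mrc\,\eta$ in $\Delta_F$ and $-2mc\,\eta$ in $\Delta_g$. They cancel within $\Delta_{Qq}$ and within $\Delta_{Q\bar Q}$. At this order, therefore,

$$a_C=\alpha_s\Big[\frac{2rC_F+C_1}{c}\,\frac{\ln\kappa^2}{\kappa}+\mathcal O(1/\kappa)\Big],\qquad \frac{2rC_F+C_1}{c}\bigg|_{\pi}=\frac73\,\frac{2-z}{2+z}.\tag{34}$$

Near threshold, $Qq$ rescattering dominates and $\Delta\to2C_1(m-3)(m+4)/M^2\omega$. The pion analyzing power is then negative, although suppressed in color. The fixed-order result does not apply for $\omega\lesssim\alpha_s$.

For $m\to\infty$ at fixed $y$ and $w$, Eq. (29) has the finite limit

$$\begin{aligned}\Delta\to Wj\Big(&\frac N2\Big(1+2W\Big[\!\!\Big[\frac{B}{\xi-y}\Big]\!\!\Big]\Big)+C_F\frac W\mu\Big(\frac\eta\omega-1\Big)\\ &+\frac{C_1}\omega\Big[W-\sum_\xi\Big(w+\frac{YO}{2\xi}\Big)B_\xi\Big]\Big)+\Delta_V,\end{aligned}\tag{35}$$

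where $O$ and $\Delta_V$ are taken at $r=0$. This is an explicit QCD example of the unsuppressed heavy-quark Collins effect proposed in Ref. [10].

## 4 Conclusions

We have derived the first nonvanishing Collins function in the BCFY approach, for arbitrary quark masses and with full color dependence. Equations (3), (9) and (29) give the spin dependence of charged-pion production inside a jet in $p^\uparrow+p$ collisions. The wave function cancels in the analyzing power, and no vertex form factor is needed.

For $\bar b\to B_c$ and $c\to B_c$, the result is the leading term in $\alpha_s$ and in the relative velocity of the constituents. For pions, the nonrelativistic wave function and $M_h=2m_q$ are model assumptions. Gluon and unfavored fragmentation enter at higher orders. They, and QCD evolution, must be added before a quantitative comparison with the 200 GeV data discussed in Ref. [18], which we have not attempted.
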